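# The relaxation time of the worm algorithm for the Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The worm algorithm of Prokof'ev and Svistunov samples the high-temperature expansion of the Ising model by moving a pair of defects. We determine the order of its relaxation time on the $d$-dimensional torus of side $L$ at every non-critical temperature. Throughout the ordered phase it is $L^2\log L$ for $d=2$ and $L^d$ for $d\ge3$, which confirms the scaling found numerically by Deng, Garoni and Sokal. In the disordered phase it is $L^d$. For an arbitrary graph with $n$ vertices, $m$ edges and maximum degree $\Delta$, and arbitrary ferromagnetic couplings, we lower the bound $O(\Delta mn^4)$ of Collevecchio, Garoni, Hyndman and Tokarev to the optimal $O(\Delta n^2)$.

## 1. Introduction

The worm algorithm is a local Markov chain for the zero-field ferromagnetic Ising model, introduced by Prokof'ev and Svistunov [PS] in 2001 (see Jerrum and Sinclair [JS] for a related chain with an external field). Its states are the subgraphs with at most two vertices of odd degree. These two defects walk on the graph and flip the edges they cross. Although its moves are local, the algorithm competes with the best cluster methods, and it has become a standard tool of computational physics. More recently it has been used to decode quantum codes [TBP].

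Its dynamics was studied numerically by Deng, Garoni and Sokal [DGS]. In the low-temperature phase on the torus of side $L$, they observed that the number of occupied edges decorrelates in about $L^2\log L$ steps for $d=2$ and $L^3$ steps for $d=3$. The first rigorous result is due to Collevecchio, Garoni, Hyndman and Tokarev [CGHT], who bounded the relaxation time by $O(\Delta mn^4)$ on every graph. On the torus this gives $O(L^{5d})$. The closely related estimate of Guo and Jerrum [GJ] for the random-cluster dynamics was much improved by Feng, Guo and Zhang [FGZ], using the monotonicity of that dynamics. For the worm itself we are not aware of any improvement on [CGHT].

Here we prove that the scaling observed in [DGS] holds, up to constants, in the whole ordered phase and in every dimension $d\ge 2$ (Theorem 2). We also find the worst-case order of the relaxation time over all graphs and couplings (Theorem 1), and this settles the disordered phase as well (Corollary 3.1).

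### 1.1. The worm process

Let $G=(V,E)$ be a finite connected simple graph with $n\ge2$ vertices, $m$ edges and maximum degree $\Delta$. Each edge has a coupling $J_e>0$, and we set $x_e=\tanh J_e$. We write $+$ for symmetric difference and identify a vertex or an edge with the corresponding singleton, so that $u+u=\varnothing$. For $A\subset E$, let $\partial A$ be the set of vertices of odd degree in $A$, and let $w(A)=\prod_{e\in A}x_e$.

Consider the probability measure
$$\hat\pi(A,u,v)=w(A)/\mathcal Z\qquad\text{on}\qquad\{(A,u,v):\ \partial A=u+v\}.$$
Its first marginal $\pi$ lives on $\mathcal W=\{A:|\partial A|\le2\}$. The *worm process* is the following chain on $\mathcal W$. Choose $u$ uniformly in $\partial A$, or in $V$ if $\partial A=\varnothing$. Choose a uniform edge $e\ni u$, propose $A+e$, and accept by the Metropolis rule for $\pi$. Up to laziness, this is the chain of [CGHT].

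We write $\mathbb T_L=(\mathbb Z/L\mathbb Z)^d$. On this graph we always take $J_e=\beta$ and $x=\tanh\beta$, and $\beta_c$ denotes the critical point of $\mathbb Z^d$. On $\mathbb T_L$ we also consider the basic chain of [DGS], the *worm without relocation*, whose states are the triples $(A,u,v)$. One of the two ends is chosen at random and attempts to cross, and flip, a uniform incident edge. The move is accepted by the Metropolis or the heat-bath rule for $\hat\pi$.

### 1.2. Relationship with the lamplighter walk

When $x=1$, each end of the worm is a lamplighter with lamps on the edges. Peres and Revelle [PR] proved that the relaxation time of the lamplighter walk on a transitive graph has the order of the maximal hitting time. On $\mathbb T_L$ that order is
$$H_L=\begin{cases}L^2\log L& d=2,\\ L^d& d\ge3.\end{cases}$$
For $x<1$ the lamps interact with each other and act back on the walker, whose position is no longer a Markov chain. We handle this in two steps. First, we show that effective resistances still control the cost of bringing the walker to a given place. We then replace the independence of the lamps by a commutation argument applied to the slowest eigenfunction.

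## 2. Preliminaries

### 2.1. Relaxation and autocorrelation times

Consider an irreducible reversible chain $(X_k)$ with kernel $P$ and Dirichlet form $\mathcal D(f)=\langle f,(1-P)f\rangle$. Its *relaxation time* $T_{\rm rel}$ is the least constant such that $\operatorname{Var}(f)\le T_{\rm rel}\mathcal D(f)$ for all $f$. The *integrated autocorrelation time* of $N(A)=|A|$ in the stationary chain is
$$\tau_N=\sum_{k\ge0}\operatorname{Corr}(N(X_0),N(X_k))=\frac{\langle \bar N,(1-P)^{-1}\bar N\rangle}{\operatorname{Var}(N)},$$
where $\bar N$ is $N$ minus its mean. The spectral theorem and the Cauchy–Schwarz inequality give, for non-constant $f$,
$$\frac{\operatorname{Cov}(N,f)^2}{\operatorname{Var}(N)\,\mathcal D(f)}\le\tau_N\le T_{\rm rel}.\tag{1}$$

Put $\nabla_ef(A)=f(A+e)-f(A)$ and
$$\mathcal E(f)=\sum_{e\in E}\ \sum_{A\ni e:\ A,\,A+e\in\mathcal W}w(A)\,(\nabla_ef(A))^2 .$$
Whenever $A,A+e\in\mathcal W$, the worm process has $\mathcal Z\pi(A)P(A,A+e)=\min(\alpha w(A),\alpha'w(A+e))$ for some $\alpha,\alpha'\in[1/\Delta,2]$. Hence
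$$\frac{\mathcal E(f)}{\Delta\mathcal Z}\le\mathcal D(f)\le\frac{2\mathcal E(f)}{\mathcal Z}.\tag{2}$$

### 2.2. Effective resistance

The effective resistance between two vertices of $\mathbb T_{2L}$ is $O(H_L/L^d)$ (see [LyP, Ch. 2]). By the Dirichlet principle, every $\varphi:\mathbb T_{2L}\to\mathbb R$ therefore satisfies
$$\max_{y,y'}(\varphi(y)-\varphi(y'))^2\le C\,\frac{H_L}{L^d}\sum_{y\sim y'}(\varphi(y)-\varphi(y'))^2.\tag{3}$$

### 2.3. Correlations and double currents

For $F\subset E$ and a set of *sources* $S\subset V$, let $Z_F(S)$ be the total weight of $\{A\subset F:\partial A=S\}$. When it is positive, $\rho_F^S$ denotes the corresponding probability measure. We omit $F$ when $F=E$. The Ising model with edge set $F$ has correlations $\langle\sigma_S\rangle_F=Z_F(S)/Z_F(\varnothing)\le1$. By the Griffiths inequalities, these increase with $F$ and
$$Z_F(S+T)\ge\langle\sigma_T\rangle_F\,Z_F(S).\tag{4}$$

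Suppose now that all $x_e$ equal $x$. Under $\mathbb P_F^{S,S'}$, let $A\sim\rho_F^S$, $A'\sim\rho_F^{S'}$ and a Bernoulli$(x^2)$ subset $\eta\subset F$ be independent, and put $\omega=A\cup A'\cup\eta$. Then $\omega$ is the trace of the *double random current* with sources $S,S'$ (see [DC]). Connections $\leftrightarrow$ always refer to $\omega$. We use three standard properties.

- *Switching.* A triple $(A,A',\omega)$ with $A,A'\subset\omega$ has weight $x^{2|\omega|-|A+A'|}(1-x^2)^{|F\setminus\omega|}$. Let $\gamma\subset\omega$ be a path from $a$ to $b$, chosen as a function of $\omega$. On $\{a\leftrightarrow b\}$, adding $\gamma$ to both $A$ and $A'$ is a weight-preserving bijection which adds $a+b$ to both source sets.
- *Markov property.* Given $(A,A',\eta)$ off $F'\subset F$, the law on $F'$ is $\mathbb P_{F'}^{T,T'}$, where $T=S+\partial(A\setminus F')$ and $T'=S'+\partial(A'\setminus F')$.
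- *Insertion.* For an increasing event $\mathcal A$, Harris' inequality for $\eta$ gives $\mathbb P(\mathcal A,\,F'\subset\omega)\ge x^{2|F'|}\mathbb P(\mathcal A)$.

A *box* is a product of integer intervals, and a *cube* is a box with equal sides. We identify a box $R$ with the set of edges it induces, and write $\operatorname{bd}R$ for its inner vertex boundary. Distances are in the supremum norm. The ball of radius $r$ around $u$ is $\Lambda_r(u)$, and $\Lambda_r=\Lambda_r(0)$.

Let $U(s)$ be the event that $\omega$ crosses $\Lambda_{8s}\setminus\Lambda_s$ and that any two crossings of $\Lambda_{4s}\setminus\Lambda_{2s}$ are connected in $\Lambda_{8s}\setminus\Lambda_s$. The only fact about the ordered phase that we need is that, for $d\ge2$ and $\beta>\beta_c$,
$$\lim_{s\to\infty}\ \inf_{S,S'\subset\operatorname{bd}\Lambda_{10s}}\mathbb P^{S,S'}_{\Lambda_{10s}}(U(s))=1,\tag{5}$$
where $|S|$ and $|S'|$ are even. For $d\ge3$ this is a recent theorem of Gunaratnam, Panagiotis, Panis and Severo [GPPS, Theorem 1.1]. The planar case is [GPPS, Remark 1.2], and we recall its proof in the Appendix.

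## 3. Main results

Our first result holds for all graphs and couplings. Let $\chi=\max_u\sum_v\langle\sigma_u\sigma_v\rangle\le n$ be the maximal susceptibility.

**Theorem 1.** *Consider the worm process on $G$.*

*(a) For any ferromagnetic couplings, $T_{\rm rel}\le6\Delta n\chi\le6\Delta n^2$.*

*(b) If $G$ is $\Delta$-regular and Hamiltonian, there are couplings for which $T_{\rm rel}\ge c\Delta n^2$, where $c>0$ is absolute. If $G$ is a cycle, they can be taken all equal.*

**Corollary 3.1.** *For $d\ge2$ and $0<\beta<\beta_c$, the worm process on $\mathbb T_L$ has $T_{\rm rel}=\Theta(L^d)$ and $\tau_N=\Theta(L^d)$.*

Indeed, $\chi$ is bounded in $L$ by sharpness of the phase transition [ABF] and the Simon–Lieb inequality. The lower bound is (14) below.

Our main theorem concerns the ordered phase. There $\chi$ has order $L^d$, and Theorem 1 only gives $O(L^{2d})$.

**Theorem 2.** *Let $d\ge2$ and $\beta>\beta_c$. There are $c,C>0$, depending only on $d$ and $\beta$, such that for all large $L$ the worm process on $\mathbb T_L$ satisfies*
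$$cH_L\le\tau_N\le T_{\rm rel}\le CH_L .$$
*The same holds for the worm without relocation.*

**Remark 3.2.** At $\beta_c$, Theorem 1 gives $T_{\rm rel}/L^d=O(\chi)$. In the notation of [DGS] this reads $z_{\exp}\le\gamma/\nu$. We do not expect this to be sharp, and we do not determine the critical exponent. Theorem 1 also lowers the bound of [CGHT] on the mixing time of the lazy chain started from $\varnothing$, from $O(\Delta m^2n^4)$ to $O(\Delta mn^2)$. We make no claim of optimality for the mixing time.

## 4. General graphs—Proof of Theorem 1

We start with a coupling that moves one source. It will also be used in Section 5. Exchanging a path between two samples goes back to [JS], and Chen, Vigoda and Yang [CVY] use couplings of this kind for matchings.

**Lemma 4.1.** *Let $F\subset E$ span at most $k$ vertices. Let $T=S+a+b$ with $Z_F(S),Z_F(T)>0$. There is a coupling $(A,A^*)$ of $\rho_F^S$ and $\rho_F^T$ such that, for every $g$,*
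$$\mathbb E\big[(g(A)-g(A^*))^2\big]\le\frac{k}{Z_F(S)}\sum_{e\in F}\sum_{z\in e}\frac{Z_F(T+a+z)}{Z_F(T)}\sum_{\substack{I\subset F:\ e\in I\\ \partial I=S+a+z}}w(I)(\nabla_eg(I))^2 .$$

*Proof.* We may assume $a\ne b$. Let $A\sim\rho_F^S$ and $A'\sim\rho_F^T$ be independent. Since $\partial(A+A')=a+b$, we can choose a self-avoiding path $\gamma\subset A+A'$ from $a$ to $b$ as a function of $A+A'$. The map $(A,A')\mapsto(A+\gamma,A'+\gamma)$ is a bijection which preserves $w(A)w(A')$ and exchanges the source sets. Hence $A^*=A+\gamma$ has law $\rho_F^T$.

For $e\in\gamma$, let $\gamma_e$ be the initial segment of $\gamma$ that stops just before $e$ if $e\in A$, and just after $e$ otherwise. Let $z\in e$ be its last vertex, and put $I=A+\gamma_e$ and $I'=A'+\gamma_e$. By Cauchy–Schwarz,
$$(g(A)-g(A^*))^2\le k\sum_{e\in\gamma}(\nabla_eg(A+\gamma_e))^2.$$
We have $e\in I$, $\partial I=S+a+z$, $\partial I'=T+a+z$ and $w(I)w(I')=w(A)w(A')$. The triple $(I,I',z)$ determines $A+A'=I+I'$, hence $\gamma$, $\gamma_e$ and $(A,A')$. Summing over $I'$ gives the result. ∎

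Next we bound the variance among even subgraphs. The first step is Enflo's inequality for the hypercube [E]. It is applied to the disagreements of two independent samples in [LM, GS], and cycles of even subgraphs are unwound in a similar way in [FGZ].

**Proposition 4.2.** *For every $f:\mathcal W\to\mathbb R$, $\operatorname{Var}_{\rho^\varnothing}(f)\le\mathcal E(f)/Z(\varnothing)$.*

*Proof.* Let $A,A'\sim\rho^\varnothing$ be independent. Split $A+A'$ into edge-disjoint oriented cycles $\Gamma_1,\dots,\Gamma_k$ by a fixed rule. Given $A+A'$, each map $A\mapsto A+\Gamma_i$ preserves the law of $A$. These maps induce commuting self-adjoint involutions $T_i$, so $1-\prod_iT_i\le\sum_i(1-T_i)$ by simultaneous diagonalisation. Their composition sends $A$ to $A'$. Therefore
$$2\operatorname{Var}_{\rho^\varnothing}(f)=\mathbb E\big[(f(A)-f(A'))^2\big]\le\mathbb E\sum_i(f(A)-f(A+\Gamma_i))^2 .$$

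For a vertex $v$ and an edge $e$ of $\Gamma=\Gamma_i$, let $\gamma_{v,e}$ be the arc from $v$ that stops just before $e$ if $e\in A$, and just after $e$ otherwise. Going around $\Gamma$ from $v$ costs a factor $|\Gamma|$ in the Cauchy–Schwarz inequality. Averaging over $v$ cancels this factor, so
$$(f(A)-f(A+\Gamma))^2\le\sum_{v\in\Gamma}\sum_{e\in\Gamma}(\nabla_ef(A+\gamma_{v,e}))^2 .$$
Let $z\in e$ be the last vertex of the arc, and put $I=A+\gamma_{v,e}$ and $I'=A'+\gamma_{v,e}$. Then $e\in I$, both $I$ and $I+e$ lie in $\mathcal W$, and $\partial I=\partial I'=v+z$. The quadruple $(I,I',e,z)$ determines in turn $A+A'$, $\Gamma$, $v$, the arc and $(A,A')$.

The weights satisfy $w(I)w(I')=w(A)w(A')$. The sum over $I'$ is at most $Z(\partial I)\le Z(\varnothing)$, and there are two choices of $z$. Thus $2\operatorname{Var}_{\rho^\varnothing}(f)\le2\mathcal E(f)/Z(\varnothing)$. ∎

We can now prove (a). Apply Lemma 4.1 with $F=E$, $(a,b)=(u,v)$, $S=u+v$ and $T=\varnothing$, and write $\mathbb E_{u,v}$ for the resulting coupling. Then
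$$\sum_{u,v}Z(u+v)\,\mathbb E_{u,v}\big[(f(A)-f(A^*))^2\big]\le n\sum_e\sum_{z\in e}\sum_u\langle\sigma_u\sigma_z\rangle\sum_v\sum_{\substack{I\ni e\\ \partial I=v+z}}w(I)(\nabla_ef(I))^2\le2n\chi\,\mathcal E(f).$$
Since $\mathcal Z=\sum_{u,v}Z(u+v)\le n\chi Z(\varnothing)$, Proposition 4.2 yields
$$\mathcal Z\operatorname{Var}_\pi(f)\le\sum_{u,v}Z(u+v)\,\rho^{u+v}\big((f-\rho^\varnothing(f))^2\big)\le4n\chi\,\mathcal E(f)+2\mathcal Z\operatorname{Var}_{\rho^\varnothing}(f)\le6n\chi\,\mathcal E(f).$$
Together with (2), this proves (a).

For (b), let $x_e\to1$ on a Hamiltonian cycle and $x_e\to0$ elsewhere. Let $f$ be the distance between $u$ and $v$ along the cycle. In the limit, $u$ and $v$ are independent and uniform, so $\operatorname{Var}(f)\ge cn^2$. Only moves along the cycle are then accepted. They are proposed with probability $2/\Delta$ and change $f$ by at most $1$. Hence $\limsup\mathcal D(f)\le1/\Delta$, which proves (b).

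## 5. The ordered phase—Proof of Theorem 2

Fix $d\ge2$ and $\beta>\beta_c$, and let $L$ be large, with $n=L^d$. Constants $c,C>0$ depend only on $d$ and $\beta$. We write $\varepsilon(r)=Ce^{-c\sqrt r}$. The following consequence of (5) is proved in the Appendix.

**Lemma 5.1.** *Let $\Lambda\subset\mathbb Z^d$ be a cube of side $\ell$.*

*(i) For all $a,b\in\Lambda$, $\langle\sigma_a\sigma_b\rangle_\Lambda\ge c$.*

*(ii) Let $ab$ be an edge of $\Lambda$, let $1\le r\le\ell/2$, and suppose that $|(S\cup S')\setminus\operatorname{bd}\Lambda|\le4$. Under $\mathbb P_\Lambda^{S,S'}$, the probability that $a$ and $b$ lie in distinct clusters of $\omega\cap\Lambda_r(a)$, both reaching $\operatorname{bd}\Lambda_r(a)$, is at most $\varepsilon(r)$.*

We deduce a version of the mixing results of [HK, GPPS] which allows for the two ends of the worm.

**Lemma 5.2.** *Let $e=ab$ and $\Lambda=\Lambda_r(a)$. Suppose that $S\setminus\operatorname{bd}\Lambda=S'\setminus\operatorname{bd}\Lambda$ and that this set has at most two elements. Then $|\rho_\Lambda^S(e\in A)-\rho_\Lambda^{S'}(e\in A)|\le C\varepsilon(r)$.*

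*Proof.* We may take $r\ge2$. The function
$$h(A)=w(A+e)/w(A)=x+(x^{-1}-x)\mathbf 1_{e\in A}$$
has mean $\rho_\Lambda^S(h)=Z_\Lambda(S+a+b)/Z_\Lambda(S)$. Switching therefore gives
$$\rho_\Lambda^{S'}(h)\,\mathbb P_\Lambda^{S,S'+a+b}(a\leftrightarrow b)=\rho_\Lambda^{S}(h)\,\mathbb P_\Lambda^{S+a+b,S'}(a\leftrightarrow b).$$
On both sides, $a$ and $b$ are the only odd vertices of $A+A'$ off $\operatorname{bd}\Lambda$. If they are not connected to each other, each is thus connected to $\operatorname{bd}\Lambda$. By Lemma 5.1(ii), both probabilities are at least $1-\varepsilon(r)$, and the claim follows. ∎

### 5.1. Upper bound

We first pin one end of the worm at the origin $o$. Let
$$\Omega=\{A:\ \partial A=o+u\text{ for some }u\in\mathbb T_L\},$$
and call $u$ the *head* of $A$. Let $\nu$ be the probability measure on $\Omega$ proportional to $w$. Norms and scalar products are those of $L^2(\nu)$.

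The configurations whose head lies in an edge $e$ come in pairs $\{A,A+e\}$. Let $\Pi_e$ be the orthogonal projection which subtracts the $\nu$-mean on each such pair and vanishes when the head is not in $e$. Put
$$\mathcal L=\sum_e\Pi_e,\qquad\mathcal D_o(g)=\langle g,\mathcal Lg\rangle=\sum_e\|\Pi_eg\|^2 .$$
Our goal is the inequality
$$\operatorname{Var}_\nu(g)\le CH_L\,\mathcal D_o(g).\tag{6}$$

To keep track of winding, we lift the head to $\mathbb T_{2L}$. Represent $u$ in $\{0,\dots,L-1\}^d$, and let $k_i$ be the number of edges of $A$ joining the hyperplanes where the $i$-th coordinate equals $L-1$ and $0$. The *lifted head* has coordinates $u_i+Lk_i \bmod 2L$. When the head crosses and flips an edge, the lifted head makes the same step.

For $y\in\mathbb T_{2L}$, let $\Omega_y$ be the set of configurations with lifted head $y$, and let $\mu_y=\nu(\cdot\,|\,\Omega_y)$. The parities of the $k_i$ classify the mod 2 homology of the torus. Hence two configurations lie in the same $\Omega_y$ exactly when they differ by a sum of plaquettes (unit squares).

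Put $r_*=\lfloor L/4\rfloor$. Suppose that $A\in\Omega_y$ has head $u$, and that $A'\in\Omega$ agrees with $A$ off $\Lambda=\Lambda_{r_*}(u)$ and has head $v$. Then $A+A'$ is the set of edges used an odd number of times by some walk from $u$ to $v$ in $\Lambda$. So the lifted head of $A'$ is the point $y'\in\Lambda_{r_*}(y)$ above $v$.

Fixing the configuration off $\Lambda$ and using (4) and Lemma 5.1(i), we get $\nu(\Omega_{y'})\ge c\,\nu(\Omega_y)$. A bounded number of such steps joins any two points of $\mathbb T_{2L}$. Consequently,
$$\frac cn\le\nu(\Omega_y)\le\frac Cn,\qquad\frac c{n^2}\le\hat\pi(u,v)\le\frac C{n^2},\tag{7}$$
where $\hat\pi(u,v)$ is the law of the two ends. In particular, the local forms $D_y(g)=\sum_{e\ni u}\mu_y((\nabla_eg)^2)$, with $u$ the projection of $y$, satisfy
$$\sum_yD_y(g)\le Cn\,\mathcal D_o(g).\tag{8}$$

We start from the decomposition
$$\operatorname{Var}_\nu(g)=\sum_y\nu(\Omega_y)\operatorname{Var}_{\mu_y}(g)+\operatorname{Var}_\nu(\mu_y(g)).\tag{9}$$
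The second term is controlled by the next proposition. Passing to conditional $L^2$ norms, and paying an effective resistance to bring a particle to the site of an update, are techniques used by Hartarsky, Martinelli and Toninelli [HMT, Section 4.1] for coalescing and branching particles.

**Proposition 5.3.** *Let $\varphi(y)$ be either $\mu_y(g)$ or $\mu_y(g^2)^{1/2}$. Then, uniformly in $g$ as $L\to\infty$,*
$$\max_{y,y'}(\varphi(y)-\varphi(y'))^2\le CH_L\,\mathcal D_o(g)+o(1)\|g\|^2 .$$

*Proof.* Fix $y$, with projection $u$. For $r\le r_*$, let $g_r$ be the conditional expectation of $g$ under $\mu_y$ given $A\setminus\Lambda_r(u)$. In particular $g_0=g$.

**Claim 5.4.** *For $1\le r\le r_*$, $\ \mu_y((g-g_r)^2)\le Cr^{2d}\sum_{y'\in\Lambda_r(y)}D_{y'}(g)$.*

*Proof of the claim.* The *outer* endpoint of an edge is the one farther from $u$ in the $\ell^1$ distance. List the edges $e_1,\dots,e_K$ of $\Lambda_r(u)$ by increasing supremum distance from $u$ to the outer endpoint, breaking ties by the $\ell^1$ distance. Put $F_i=\{e_1,\dots,e_i\}$.

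If the outer endpoint of $e_i$ is at distance $s$ from $u$, then $F_i$ contains $\Lambda_{s-1}(u)$. Moreover, every vertex of $F_i$ is joined to this cube by at most $d+1$ edges of $F_i$. By Lemma 5.1(i) and the Griffiths inequalities,
$$\langle\sigma_a\sigma_b\rangle_{F_i}\ge c\qquad\text{for all vertices $a,b$ of $F_i$.}\tag{10}$$

The martingale $M_i=\mu_y(g\,|\,A\setminus F_i)$ runs from $M_K=g_r$ to $M_0=g$. Fix $i$ and $\tau=A\setminus F_i$, and write $F=F_{i-1}$, $e_i=ab$ and $S=\partial(A\cap F_i)$. If $\tau$ determines the state of $e_i$, then $M_{i-1}=M_i$. Otherwise $e_i$ lies on a cycle of $F_i$, so $a$, $b$ and $u$ are vertices of $F$. In that case, the two possible values of $M_{i-1}$ are the first and the last of the four numbers
$$\rho_F^{S}\big(g(\tau+\cdot)\big),\quad\rho_F^{S+u+a}\big(g(\tau+\cdot)\big),\quad\rho_F^{S+u+a}\big(g(\tau+e_i+\cdot)\big),\quad\rho_F^{S+a+b}\big(g(\tau+e_i+\cdot)\big).$$
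From one to the next, the head travels from $u$ to $a$, crosses $e_i$, and returns from $b$ to $u$.

We bound the first and third differences by Lemma 4.1, and the second by Jensen's inequality. By (4) and (10), all the partition functions that appear are within a constant factor of $Z_{F_i}(S)=Z_F(S)+xZ_F(S+a+b)$. Hence
$$\mu_y\big((M_{i-1}-M_i)^2\,\big|\,\tau\big)\le\frac{Cr^d}{Z_{F_i}(S)}\sum_{z\in\Lambda_r(u)}\ \sum_{\substack{I\subset F_i\\ \partial I=S+u+z}}w(I)\sum_{e\ni z}(\nabla_eg(\tau+I))^2 .$$
The probability of $\tau$ is $w(\tau)Z_{F_i}(S)/\sum_{A\in\Omega_y}w(A)$. The lifted head of $\tau+I$ is the point of $\Lambda_r(y)$ above $z$. Averaging over $\tau$, using (7), and summing over the $K\le Cr^d$ orthogonal increments proves the claim. ∎

Now let $y'\sim y$. Let $e\ni u$ be the edge for which $A\mapsto A+e$ maps $\Omega_y$ onto $\Omega_{y'}$, and let $h(A)=w(A+e)/w(A)$. For every function $G$,
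$$\mu_{y'}(G)=\mu_y\big(h\,G(\cdot+e)\big)/\mu_y(h).$$
Replacing $g(\cdot+e)$ by $g$ in this formula changes either choice of $\varphi(y')$ by at most $CD_y(g)^{1/2}$. Writing $\psi(y)=\mu_y(g^2)^{1/2}$, we obtain
$$|\mu_{y'}(g)-\mu_y(g)|\le CD_y(g)^{1/2}+C|\operatorname{Cov}_{\mu_y}(g,h)|,$$
$$|\psi(y')-\psi(y)|\le CD_y(g)^{1/2}+C|\operatorname{Cov}_{\mu_y}(g^2,h)|/\psi(y),$$
where the last term is absent if $\psi(y)=0$.

By Lemma 5.2, $|h_r-\mu_y(h)|\le C\varepsilon(r)$ pointwise. Also, $h_{r-1}-h_r$ is orthogonal to every function of $A\setminus\Lambda_r(u)$. Thus, for $j\in\{1,2\}$,
$$\operatorname{Cov}_{\mu_y}(g^j,h)=\sum_{r=1}^{r_*}\mu_y\big((g^j-(g_r)^j)(h_{r-1}-h_r)\big)+\mu_y\big(g^j\,(h_{r_*}-\mu_y(h))\big).$$
Since $\mu_y(|g^2-(g_r)^2|)\le2\psi(y)\mu_y((g-g_r)^2)^{1/2}$, Claim 5.4 gives, for both choices of $\varphi$,
$$|\varphi(y')-\varphi(y)|\le C\sum_{r=1}^{r_*}\varepsilon(r-1)\,r^d\Big(\sum_{y''\in\Lambda_r(y)}D_{y''}(g)\Big)^{1/2}+C\varepsilon(r_*)\psi(y).$$
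We square this and sum over $y\sim y'$. As $\varepsilon$ decays faster than any power, (7) and (8) give
$$\sum_{y\sim y'}(\varphi(y)-\varphi(y'))^2\le Cn\,\mathcal D_o(g)+Cn\,\varepsilon(r_*)^2\|g\|^2 .$$
The proposition now follows from (3). ∎

We turn to the first term of (9). Let $B$ range over the $n$ translates of a cube of side $\ell$, and put
$$Q_Bg=g-\nu(g\,|\,A\setminus B,\ \partial A).$$
An even subgraph of $B$ is a sum of plaquettes, so this resampling preserves each $\Omega_y$.

**Proposition 5.5.** *There is a constant $\ell$ such that $\operatorname{Var}_{\mu_y}(g)\le\sum_B\mu_y((Q_Bg)^2)$ for all $y$ and $g$.*

*Proof.* Consider the chain on $\Omega_y$ that resamples a uniformly chosen $B$. Give $\Omega_y$ the graph distance generated by plaquette flips. By path coupling and Chen's bound on the spectral gap [LeP, Theorems 14.6 and 13.1], it suffices to couple one step from $A$ and $A+p$, for any plaquette $p$, so that the expected distance is at most $1-1/n$.

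Use the same $B$ in both copies. If $p\subset B$, the copies can be made equal. If $p$ has no edge in $B$, they can be kept at distance $1$.

Otherwise $p$ has exactly one edge $e=ab$ in $B$, and the laws to be coupled are $\rho_B^S$ and $\rho_B^{S+a+b}$, where $S=\partial(A\cap B)$. Sample $(I,I',\omega)$ from $\mathbb P_B^{S,S+a+b}$. Parity forces $a\leftrightarrow b$. Let $r\le\ell$ be least such that $\omega\cap\Lambda_r(a)$ contains a path $\gamma$ from $a$ to $b$, and choose $\gamma$ as a function of $\omega$. By switching, $I+\gamma$ has law $\rho_B^{S+a+b}$.

Put $I$ in the first copy and $I+\gamma$ in the second. The copies then differ by the even subgraph $p+e+\gamma$ of $\Lambda_r(a)$, so their distance is at most $Cr^d$. Lemma 5.1(ii) gives $\mathbb P(r>s)\le\varepsilon(s)$ for $s\le\ell/2$. The expected distance is therefore at most a constant $C_0$ that does not depend on $\ell$.

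The first case occurs for $\ell^2(\ell+1)^{d-2}$ cubes and the last for $4\ell(\ell+1)^{d-2}$ cubes. Any $\ell\ge4C_0+1$ will do. ∎

Fix this $\ell$. It remains to bound $\sum_B\|Q_Bg\|^2$. Charging the whole Dirichlet form for each cube would lose a factor $n$. For an eigenfunction this loss can be avoided.

**Proposition 5.6.** *There is $c_1>0$ such that, if $\mathcal Lf=\lambda f$ with $\lambda\le c_1/H_L$, then $\sum_B\|Q_Bf\|^2\le CH_L\lambda\|f\|^2$.*

*Proof.* Let $\mathbf 1_B$ be the indicator that the head is in $B$, and put $\mathcal D_B(f)=\sum_{e\in B}\|\Pi_ef\|^2$. Two configurations that agree off $B$ and have the same head in $B$ are joined by a bounded number of moves of the head inside $B$. Given $A\setminus B$, there are boundedly many configurations, and their weights are comparable. Hence
$$\|\mathbf 1_BQ_Bf\|^2\le C\mathcal D_B(f).\tag{11}$$

If $e\notin B$, then $\Pi_e$ changes only the state of $e$, and it depends on $A\cap B$ only through $\partial(A\cap B)$. The operator $1-Q_B$ resamples $A\cap B$ given $\partial(A\cap B)$. So $\Pi_e$ and $Q_B$ commute, and
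$$\|\Pi_eQ_Bf\|^2=\langle\Pi_ef,Q_Bf\rangle.$$
If $e\in B$, both sides of this identity are at most $C\mathcal D_B(f)$ in absolute value, by (11). Summing over all edges gives
$$\mathcal D_o(Q_Bf)\le\langle\mathcal Lf,Q_Bf\rangle+C\mathcal D_B(f)=\lambda\|Q_Bf\|^2+C\mathcal D_B(f).\tag{12}$$

Now apply Proposition 5.3 to $g=Q_Bf$ with $\varphi(y)=\mu_y(g^2)^{1/2}$, comparing each $y$ with a point above a vertex of $B$. Together with (7), this gives
$$\|Q_Bf\|^2\le\max_y\varphi(y)^2\le Cn\|\mathbf 1_BQ_Bf\|^2+CH_L\,\mathcal D_o(Q_Bf)+o(1)\|Q_Bf\|^2 .$$
Insert (11) and (12), and recall that $n\le H_L$. For $c_1$ small, the terms containing $\|Q_Bf\|^2$ can be absorbed on the left, and we get $\|Q_Bf\|^2\le CH_L\mathcal D_B(f)$. Each edge lies in boundedly many cubes, so $\sum_B\mathcal D_B(f)\le C\lambda\|f\|^2$. ∎

We are ready to prove (6). The moves of the head connect $\Omega$. Let $\lambda$ be the least positive eigenvalue of $\mathcal L$, with a normalised eigenfunction $f$. If $\lambda\le c_1/H_L$, then (9) and Propositions 5.3, 5.5 and 5.6 give
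$$1=\operatorname{Var}_\nu(f)\le CH_L\lambda+o(1).$$
In either case $\lambda\ge c/H_L$, which is (6).

Finally, we release the pinned end. For a function $f$ of triples, put
$$\hat{\mathcal D}(f)=\hat\pi\Big(\sum_{u'\sim u}\big(f(A+uu',u',v)-f(A,u,v)\big)^2+\sum_{v'\sim v}\big(f(A+vv',u,v')-f(A,u,v)\big)^2\Big).$$
Up to constant factors, this is the Dirichlet form of the worm without relocation. If $f$ depends only on $A$, then by (2) it is also comparable to the Dirichlet form of the worm process.

Let $f_1=\hat\pi(f\,|\,u)$ and $f_2=\hat\pi(f\,|\,v)$. Given one end, $A$ is distributed as a translate of $\nu$. So (6) gives $\hat\pi((f-f_i)^2)\le CH_L\hat{\mathcal D}(f)$ for $i=1,2$. Each end is uniform, and by (7) their joint law is at least $c$ times the product law. Hence $\operatorname{Var}(f_1)\le C\hat\pi((f_1-f_2)^2)$, and
$$\operatorname{Var}_{\hat\pi}(f)=\hat\pi((f-f_1)^2)+\operatorname{Var}(f_1)\le CH_L\hat{\mathcal D}(f).\tag{13}$$
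This is the upper bound of Theorem 2 for both chains.

### 5.2. Lower bound

The first bound is the variational argument indicated in [DGS], and it holds for every $\beta>0$. Choose $cn$ edge-disjoint pairs $p,p'$ of plaquettes, the two members of each pair sharing one edge. Condition on $A$ modulo the flips of all these plaquettes. The pairs then become independent, and each has four states of probability at least $c$. Since
$$|A|-|A+p|-|A+p'|+|A+p+p'|=\pm2,$$
each pair contributes at least $c$ to the conditional variance of $N$. As $\mathcal D(N)\le1$, taking $f=N$ in (1) gives
$$\tau_N\ge\operatorname{Var}(N)\ge cn.\tag{14}$$
This settles the case $d\ge3$.

Let $d=2$. Put $\xi_e=\mathbf 1_{e\in A}-\rho^\varnothing(e\in A)$. Condition on the configuration off a cube centred at an endpoint of $e$, and apply Lemma 5.2. This shows that $\operatorname{Cov}_{\rho^{u+v}}(\xi_e,\xi_{e'})$ decays faster than any power of the distance from $e$ to $e'$. Likewise, $\rho^{u+v}(\xi_e)$ decays faster than any power of the distance from $e$ to $\{u,v\}$. So, for all $u,v$ and all real numbers $b_e$,
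$$\rho^{u+v}\Big(\big(\textstyle\sum_eb_e\xi_e\big)^2\Big)\le C\sum_eb_e^2.\tag{15}$$

For $z\in\mathbb T_L$, let $\theta(z)$ be $\log(|z|/2)/\log\sqrt L$, truncated to lie in $[0,1]$. Then $\theta$ vanishes for $|z|\le2$, equals $1$ for $|z|\ge2\sqrt L$, and satisfies $\sum_{z\sim z'}(\theta(z)-\theta(z'))^2\le C/\log L$. Fix an endpoint $z_e$ of each edge and set
$$f=\sum_e\xi_e\,\Phi_e(u,v),\qquad\Phi_e(u,v)=\theta(u-z_e)\,\theta(v-z_e)\,\theta(u-v).$$
This function is symmetric in $u,v$ and vanishes when $u=v$, so it depends only on $A$.

When an end crosses an edge $e$, the factor $\Phi_e$ vanishes both before and after the move. Hence a move from $u$ to $u'$ changes $f$ by $\sum_e\xi_e(\Phi_e(u',v)-\Phi_e(u,v))$. By (15) and (7),
$$\hat{\mathcal D}(f)\le\frac C{\log L}+Cn\,\hat\pi\Big(\sum_{u'\sim u}(\theta(u'-v)-\theta(u-v))^2\Big)\le\frac C{\log L}.$$
The same two estimates give
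$$\operatorname{Var}(N-f)\le C\,\hat\pi\Big(\sum_e(1-\Phi_e)^2\Big)\le CL.$$
By (14), it follows that $\operatorname{Cov}(N,f)\ge\operatorname{Var}(N)/2$ for large $L$. Now (1) yields $\tau_N\ge cL^2\log L$ for both chains. This completes the proof of Theorem 2.

## Appendix: Proof of Lemma 5.1

We first recall why (5) holds for $d=2$. A sample of $\rho^S_{\Lambda_{10s}}$ is the contour set of an Ising model on the faces, at the dual inverse temperature $\beta^*<\beta_c$, with a boundary condition determined by $S$. By monotone coupling and exponential decay of the influence of the boundary, the spins in $\Lambda_{9s}$ are within $o(1)$ of the infinite-volume measure in total variation, uniformly in $S$. Under that measure, nearest-neighbour sign clusters have exponentially decaying connectivities [H].

So, with probability $1-o(1)$, no path of faces of constant sign in $\Lambda_{9s}$ has diameter $s$ or more. By planar duality, $A$ then crosses $\Lambda_{8s}\setminus\Lambda_s$ and contains a circuit around the annulus $\Lambda_{4s}\setminus\Lambda_{2s}$. This implies $U(s)$ for every $\omega\supset A$.

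We return to general $d\ge2$. The next step is a standard renormalisation.

**Claim A.1.** *There are $M$ and $k_0$ such that the following holds for $k\ge k_0$. If $R$ is a box with sides in $[k-1,2k^2]$, $S,S'\subset\operatorname{bd}R$ and $a,b\in R$, then $\mathbb P_R^{S,S'}(\Lambda_M(a)\leftrightarrow\Lambda_M(b))\ge9/10$.*

*Proof.* Fix a large $s$. A *site* is a point $z\in s\mathbb Z^d$ with $\Lambda_{10s}(z)\subset R$. For large $k$, the sites form a box with between $k/(2s)$ and $2k^2$ sites in each direction. Call $z$ *good* if the translate of $U(s)$ by $z$ occurs. The crossings of two neighbouring good sites are connected.

Among any $j$ sites, at least $j/21^d$ have disjoint cubes $\Lambda_{10s}(z)$. By the Markov property and (5), all $j$ sites are bad with probability at most $\delta^j$, where $\delta\to0$ as $s\to\infty$.

With $M=13s$, it suffices to join the sites nearest to $a$ and $b$ by good sites. Changing one coordinate at a time reduces this to $d$ pairs of sites, each lying in a two-dimensional rectangle of sites. If such a pair is not joined in its rectangle, then some $*$-connected set of bad sites meets every path between the two. Let $j$ be its size. If $j<k/(2s)$, its bounding rectangle has connected complement, and so must contain one of the two sites. The probability of failure is thus at most
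$$d\sum_{j\ge1}\Big(2(2j+1)^2+4k^4\mathbf 1_{j\ge k/(2s)}\Big)(C'\delta)^j,$$
where $C'$ is the absolute constant that counts planar $*$-connected sets. This is at most $1/10$ if first $s$ and then $k_0$ are large. ∎

For (i), switching gives $\langle\sigma_a\sigma_b\rangle_\Lambda^2=\mathbb P_\Lambda^{\varnothing,\varnothing}(a\leftrightarrow b)$. If $\ell\ge k_0$, this is at least $c$, by Claim A.1 and insertion of all edges of $\Lambda$ in $\Lambda_M(a)\cup\Lambda_M(b)$. For $\ell<k_0$, insertion alone suffices.

For (ii), we give the two clusters one chance to merge in each of many shells, as in [P]. We may assume that $k=\lfloor\sqrt r\rfloor\ge k_0$. Put $R_j=\Lambda\cap\Lambda_{jk}(a)$, and let $K_j$ be the vertex set $R_j\setminus R_{j-1}$ for $2\le j\le k$. The shell $K_j$ is the union of the $2d$ slabs
$$\{z\in R_j:\ \pm(z_i-a_i)>(j-1)k\}.$$
Call $j$ *regular* if each slab is either empty or has $k$ layers, and $K_j$ contains no source off $\operatorname{bd}\Lambda$. All but at most $2d+4$ indices are regular.

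Since $r\le\ell/2$, there is a non-empty slab for each coordinate $i$. Non-empty slabs belonging to different coordinates intersect. So any two vertices of $K_j$ are linked by a chain of at most three slabs.

Let $j$ be regular, and condition on $(A,A',\eta)$ on all edges not induced by $K_j$. By the Markov property, Claim A.1 applies in each of the three slabs, and the three events hold together with probability at least $7/10$. By insertion, any two given vertices of $K_j$ are connected inside $K_j$ with conditional probability at least $c$.

Let $\mathcal B_j$ be the event that, using only edges with an endpoint in $R_{j-1}$, both $a$ and $b$ are connected to $K_j$ but not to each other. These events decrease with $j$. Each $\mathcal B_j$ is determined by the edges not induced by $K_j$, and so are the vertices of $K_j$ that $a$ and $b$ reach. Hence $\mathbb P(\mathcal B_{j+1})\le(1-c)\mathbb P(\mathcal B_j)$ for every regular $j<k$. The event in (ii) implies $\mathcal B_k$, whose probability is at most $(1-c)^{k-2d-6}\le\varepsilon(r)$. ∎
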